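\documentclass[a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{cora}[theoremalpha]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\oo}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\Mg}{\mathcal M_{g,n}}
\newcommand{\Cg}{\mathcal C_{g,n}}
\newcommand{\Bg}{\mathcal B^\delta_{G,g,n}}
\newcommand{\Rg}{\mathcal R^\delta_{G,g,n}}
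\newcommand{\Vg}{V^\delta_{G,g,n}}
\newcommand{\Ug}{U^\delta_{G,g,n}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{The Brauer group of the universal moduli space of principal bundles over smooth curves.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected complex reductive group and let $2g-2+n>0$. We show that the Brauer group of the stack of $G$-bundles over $\Mg$, and that of its rigidification by the centre, is the sum of $\Br(\Mg)$ and a finite group read off from the root datum. We deduce the Brauer group of the smooth locus of the moduli space of semistable $G$-bundles for $g\geq3$, and for $g=2$ if $G$ has no factor of type $A_1$. For vector bundles we extend the theorem of Fringuelli and Pirisi from $g\geq 4$ to all $g\geq2$.
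\end{abstract}
\tableofcontents

\section*{Introduction}
The obstruction to a universal family on a moduli space of bundles lies in its Brauer group. Over a fixed complex curve, this group was found by Balaji, Biswas, Gabber and Nagaraj \cite{BBGN} for vector bundles of fixed determinant, and by Biswas and Holla \cite{BHo} for principal bundles with semisimple structure group. Fringuelli and Pirisi \cite{FP} let the curve vary. They consider the smooth locus $U^d_{r,g,n}$ of the moduli space of $n$-marked curves of genus $g$ with a semistable bundle of rank $r$ and degree $d$. For $g\geq4$ they prove that $\Br(U^d_{r,g,n})$ is cyclic of order
$$
m=\begin{cases}\gcd\big(d+r(1-g),\,r(d+1-g),\,r(2g-2)\big),&\text{if }n=0,\\ \gcd(r,d),&\text{if }n>0.\end{cases}
$$
For an arbitrary reductive group, Fringuelli and Viviani \cite{FV1,FV2} determined the Picard groups of the universal moduli stacks, and the subgroup of the Brauer group that comes from the central automorphisms. A computation of the whole Brauer group is announced in \cite{FV2}; to our knowledge it has not appeared.\\

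Here we treat all reductive groups, and low genus as well. Let $G$ be connected reductive, with centre $Z$ and maximal torus $T$. Let $\Lambda$ and $\Lambda_\ad$ be the cocharacter lattices of $T$ and $T/Z$, and let $\pi=\pi_1(G)$ be the quotient of $\Lambda$ by the coroots. We write $\bar\lambda\in\pi$ and $\lambda_\ad\in\Lambda_\ad$ for the images of $\lambda\in\Lambda$. Fix $\delta\in\pi$ and a lift $\xi\in\Lambda$ of it.

A map $q$ between abelian groups is \emph{quadratic} if $b_q(\lambda,\mu):=q(\lambda+\mu)-q(\lambda)-q(\mu)$ is biadditive. Linear terms are thus allowed. A quadratic map on $\Lambda$ is \emph{strict} if
$$
b_q(\alpha^\vee,\lambda)=\langle\alpha,\lambda\rangle\, q(\alpha^\vee)\qquad\text{for all roots $\alpha$ and all }\lambda\in\Lambda.
$$
Let $p:\Lambda\to P(G)$ be the universal strict quadratic map, and put $b:=b_p$. The group $P(G)$ is finitely generated (see Lemma \ref{quad}). Define a homomorphism
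$$
w:\Lambda\to\pi^n\oplus P(G),\qquad w(\lambda):=\Big(\bar\lambda,\dots,\bar\lambda;\ b(\lambda,\xi)+(1-g)\big(p(\lambda)-p(-\lambda)\big)\Big).
$$
For $g\geq2$ we set $K:=\pi^n\oplus P(G)$ and
$$
\overline K:=(K\oplus\Lambda_\ad)\big/\{(w(\lambda),-\lambda_\ad)\mid\lambda\in\Lambda\}.
$$
For a finitely generated abelian group $A$, we write $A^\dagger:=\Hom(A_\tors,\Q/\Z)$. Our first object is the following.
\begin{enumerate}[(1)]
\item The smooth locus $\Ug$ of the moduli space $\Vg$ of $n$-marked smooth curves of genus $g$ with a semistable $G$-bundle of topological type $\delta$.
\end{enumerate}

\begin{theoremalpha}\label{A}
Let $G\neq1$ be connected reductive, $g\geq2$ and $n\geq0$. If $g=2$, assume that $G$ has no simple factor of type $A_1$. Then, for every $\delta\in\pi_1(G)$,
$$
\Br\big(\Ug\big)\cong\begin{cases}\overline K^{\,\dagger},&\text{if }g\geq4,\\ \overline K^{\,\dagger}\oplus\Z/2,&\text{if }g=2,3.\end{cases}
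$$
\end{theoremalpha}

We derive it from a result on two stacks, which needs no assumption on $G$ and holds in every genus.
\begin{enumerate}[(1)]\setcounter{enumi}{1}
\item The \emph{universal moduli stack} $\Bg$ of all $G$-bundles of type $\delta$ on $n$-marked smooth curves of genus $g$.
\item Its \emph{rigidification} $\Rg$ by $Z$. The map $\nu:\Bg\to\Rg$ is a $Z$-gerbe, so each character $\chi$ of $Z$ gives a class $\chi_*[\nu]\in H^2(\Rg,\Gm)$.
\end{enumerate}
In low genus the group $K$ has to be modified. Let $\kappa:P(G)\to\pi$ be the homomorphism with $\kappa(p(\lambda))=\bar\lambda$, and let $N\subset P(G)$ be the subgroup generated by the $p(\alpha^\vee)$. Put
$$
K:=\begin{cases}\pi^n\oplus\ker\kappa\oplus\pi/2\pi,&\text{if }g=1,\\ w(\Lambda)+N\ \subset\ \pi^n\oplus P(G),&\text{if }g=0.\end{cases}
$$
In both cases $w$ takes values in $K$ (with zero component in $\pi/2\pi$), and $\overline K$ is defined as before.

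\begin{theoremalpha}\label{B}
Let $G$ be connected reductive, $\delta\in\pi_1(G)$ and $2g-2+n>0$.
\begin{enumerate}[(i)]
\item $\Br(\Bg)\cong\Br(\Mg)\oplus K^\dagger$.
\item $\Br(\Rg)\cong\Br(\Mg)\oplus\overline K^{\,\dagger}$.
\item The sequence $\Hom(Z,\Gm)\xrightarrow{\chi\mapsto\chi_*[\nu]}\Br(\Rg)\to\Br(\Bg)\to0$ is exact.
\item Under the assumptions of Theorem \ref{A}, $\Br(\Ug)\cong\Br(\Rg)$.
\item If $g\geq2$, the pull-back $\Br(\mathcal M_g)\to\Br(\Mg)$ is an isomorphism.
\end{enumerate}
\end{theoremalpha}

Theorem \ref{A} follows, because $\Br(\mathcal M_g)$ is zero for $g\geq4$ \cite[Theorem 4.1]{FP}, and is $\Z/2$ for $g=2,3$ by Di Lorenzo and Pirisi \cite{DP1,DP2}. Point (v) is auxiliary and partly known: see \cite{FP} for $g\geq4$, \cite{Sak,Ma} for $(g,n)=(3,1)$, and \cite{DL} for the injectivity when $g=3$.

For vector bundles no case with $g\geq2$ is left out. As in \cite{FP}, we denote the stacks (2) and (3) for $\mathrm{GL}_r$ by $\mathcal Vec^d_{r,g,n}$ and $\mathcal V^d_{r,g,n}$.

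\begin{cora}\label{C}
Let $r\geq1$, $d\in\Z$ and $2g-2+n>0$. Then $\Br(\mathcal Vec^d_{r,g,n})$ is isomorphic to $\Br(\Mg)$ if $g\neq1$ and to $\Br(\Mg)\oplus\Z/2$ if $g=1$, and $\Br(\mathcal V^d_{r,g,n})\cong\Br(\mathcal Vec^d_{r,g,n})\oplus\Z/m$. For $g\geq2$,
$$
\Br\big(U^d_{r,g,n}\big)\cong\begin{cases}\Z/m,&\text{if }g\geq4,\\ \Z/2,&\text{if $g=r=2$ and $d$ is even},\\ \Z/m\oplus\Z/2,&\text{in the other cases with }g=2,3.\end{cases}
$$
\end{cora}

So the formula of \cite{FP} is false in genus three, where the class of the gerbe is not a generator (compare \cite[Conjecture 6.9]{MV}). For other groups the gerbe can fail to generate in every genus. Let $Q_1,\dots,Q_s:\Lambda\to\Q$ be the Weyl-invariant quadratic forms of the simple factors, normalized to be $1$ on short coroots. Modulo $\Z$ they are functions on $\pi$.

\begin{cora}\label{D}
Let $G$ be semisimple and $g\geq2$. Let $D(G)$ be the group of quadratic maps $\pi\to\Q/\Z$, modulo the subgroup generated by $Q_1,\dots,Q_s$. Then, for every $\delta$,
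$$
\Br(\Bg)\cong\Br(\mathcal M_g)\oplus\Hom(\pi,\Q/\Z)^n\oplus D(G).
$$
The group $D(G)$ is zero if $G$ is simply connected. For the other simple adjoint groups it is as follows.
$$
\begin{array}{c|c|c|c|c}
\mathrm{PGL}_r&\mathrm{SO}_{2l+1}\ (l\geq2)&\mathrm{PSp}_{2l}&E_6&E_7\\ \hline
\Z\big/\tfrac{r}{\gcd(r,2)}&\Z/2&\Z/\gcd(l,4)&\Z/3&0
\end{array}
$$
$$
\begin{array}{c|c|c}
\mathrm{PSO}_{2l},\ l\text{ odd}&\mathrm{PSO}_{2l},\ l\equiv2\bmod4&\mathrm{PSO}_{2l},\ l\equiv0\bmod4\\ \hline
\Z/2&\Z/4\oplus\Z/2&(\Z/4)^2
\end{array}
$$
\end{cora}

For adjoint groups $\Rg=\Bg$, so these are also the Brauer groups in Theorem \ref{A}. In genus two, for groups other than $\mathrm{GL}_2$ with a factor of type $A_1$, we determine the Brauer groups of the two stacks but not that of $\Ug$. Corollary \ref{C} shows that the formula of Theorem \ref{A} can fail in the presence of such a factor.\\

The main step is the isomorphism $H_2(\Bg,\Z)\cong H_2(\Mg,\Z)\oplus K$ of Theorem \ref{homology}. For tori we deduce it from a computation of Morita \cite{Mor}, and we pass to any $G$ by descent from an extension with simply connected derived subgroup. Several ingredients come from earlier work. A topological approach to the case $G=\Gm$, through the stable homology computed by Ebert and Randal-Williams \cite{ERW}, is sketched in the arXiv version of \cite{FP}; our argument does not use homological stability. Extensions with simply connected derived subgroup were used for Picard groups in \cite{BH10}. The classes that detect $K$ are the transgression and tautological classes of \cite{TW,FV1}. For homogeneous forms, strictness is the condition by which Gaitsgory and Lysenko \cite{GL} describe $H^4(BG)$ with torsion coefficients.\\

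Section \ref{prel} contains three general lemmas. In Section \ref{moduli} we state Theorem \ref{homology} and deduce points (i)--(iv) of Theorem \ref{B}. Section \ref{proof} proves Theorem \ref{homology}. Section \ref{aux} supplies the facts on $\Mg$ and on $P(G)$ used along the way, proves point (v), and derives the two corollaries.\\\\
\textbf{Notation.} We work over $\mathbb C$, and $2g-2+n>0$ throughout. We write $\Br(-)$ for $H^2(-,\Gm)_\tors$. On a quasi-projective variety, such as $U^d_{r,g,n}$, this is the group of classes of Azumaya algebras, by a theorem of Gabber. Homology has integral coefficients. We often abbreviate $\Bg$, $\Rg$ to $\B_G$, $\R_G$, and we write $K(G)$ for $K$ when several groups occur. The Weyl group is $W$. The pure mapping class group $\pi_1(\Mg)$ is denoted by $\Gamma_g^n$; it acts on $\HH:=H_1(C)\cong H^1(C,\Z)$, where $C$ is a curve of genus $g$.

\section{Preliminaries about the homology of an Artin stack.}\label{prel}

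\subsection{Brauer group and second homology.}
We call a smooth connected Artin stack \emph{admissible} if, for every $c$, it has an open substack of finite type whose complement has codimension at least $c$. The homology of a stack is that of the homotopy type of its analytification \cite{Noo}. We use the following standard facts about admissible stacks.
\begin{enumerate}[(a)]
\item \'Etale and singular cohomology with finite coefficients agree \cite{Sun}.
\item By purity, removing a closed substack of codimension at least two does not change $H_1$, $H_2$ or $\Br$, and $\Br$ restricts injectively to any non-empty open substack (cf.\ \cite[\S1.2]{FP}). In particular $H_1$ and $H_2$ are finitely generated.
\item A smooth surjection $\X_0\to\X$ with \v Cech nerve $\X_\bullet$ gives a spectral sequence $E^1_{i,j}=H_j(\X_i)\Rightarrow H_{i+j}(\X)$.
\item A morphism that becomes a product with fibre $F$ after a smooth surjective base change has homotopy fibre $F$.
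\end{enumerate}
By (a), (b) and the Kummer sequence,
\begin{equation}\label{kummer}
\Br(\X)=\operatorname{coker}\Big(\Pic(\X)\otimes\Q\xrightarrow{c_1}\Hom(H_2(\X),\Q/\Z)\Big).
\end{equation}
Hence $\Br(\X)$ is finite if and only if Chern classes span $H^2(\X,\Q)$, and in that case $\Br(\X)=H_2(\X)^\dagger$.

\begin{lem}\label{brauer}
Let $f:\X\to\Y$ be a morphism of admissible stacks such that $H_2(\X)\to H_2(\Y)$ is split surjective, with kernel $J$. Assume that the Chern classes of line bundles on $\X$ span $\Hom(J,\Q)$, and that either $f$ has a section or $\Br(\Y)$ is finite. Then restriction to $J_\tors$ gives a split exact sequence
$$0\to\Br(\Y)\to\Br(\X)\to J^\dagger\to0.$$
\end{lem}
\begin{proof}
If $\Br(\Y)$ is finite, Chern classes span $H^2(\Y,\Q)$, hence also $H^2(\X,\Q)$. So $\Br(\X)=H_2(\X)^\dagger=H_2(\Y)^\dagger\oplus J^\dagger$.

A section $\sigma$ splits both terms of (\ref{kummer}) into the part pulled back from $\Y$ and the kernel of $\sigma^*$. The bundles $L$ and $L\otimes f^*\sigma^*L^{-1}$ have the same Chern class on $J$. So the kernel of $\sigma^*$ on $\Br(\X)$ is the cokernel of $\Hom(J,\Q)\to\Hom(J,\Q/\Z)$, which is $J^\dagger$.
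\end{proof}

\subsection{Smooth morphisms and linear quotients.}

\begin{lem}\label{fibres}
Let $f:\X\to\Y$ be a smooth morphism of admissible stacks with a section $\sigma$, where $\Y$ is of finite type. Assume that every fibre $F_y$, $y\in\Y(\mathbb C)$, is connected with $H_1(F_y)=0$. Then $H_1(\X)\cong H_1(\Y)$.

Let $I$ be the kernel of $H_2(\X)\to H_2(\Y)$, and let $t$ be a homomorphism on $I$ which maps every $H_2(F_y)$ isomorphically onto one and the same group $A$. Then $t$ maps $I$ isomorphically onto $A$.
\end{lem}
\begin{proof}
Replace $\X$ by an open substack of finite type which contains the section and whose complement has codimension at least two in each fibre. Fix $k\geq1$. By generic base change \cite{Sun}, there is a dense open $\Y^\circ\subset\Y$ on which the sheaves $R^if_*\Z/k$, $i\leq2$, are locally constant with stalks $H^i(F_y,\Z/k)$. Put $\X^\circ:=f^{-1}(\Y^\circ)$ and pick $y\in\Y^\circ$. With coefficients in $\Z/k$, the Leray spectral sequence gives $H^1(\X^\circ)=H^1(\Y^\circ)$ and an exact sequence
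$$0\to H^2(\Y^\circ)\to H^2(\X^\circ)\to H^2(F_y).$$
A class in $H^1(\X)$ killed by $\sigma^*$ vanishes on $\X^\circ$, so it is zero. This gives the first assertion.

Let $c\in H^2(\X)$ vanish on the section and on $F_y$. Then it vanishes on $\X^\circ$, so it is a combination of classes of prime divisors contained in $\X\setminus\X^\circ$. As $f$ is smooth with connected fibres, these divisors are pulled back from $\Y$. Thus $c=f^*\sigma^*c=0$. Every homomorphism $I\to\Z/k$ comes from a class killed by $\sigma^*$. It follows that $H_2(F_y)\to I/kI$ is onto.

Since $k$ is arbitrary and $I$ is finitely generated, the groups $H_2(F_y)$ together generate $I$, so $t(I)=A$. Then $I=H_2(F_y)\oplus\ker t$ for every $y$. Hence $\ker t$ is divisible by every $k$, and so it is zero.
\end{proof}

\begin{lem}\label{linear}
Let a reductive group $H$, possibly disconnected, act linearly on a vector space $X$. Assume that the open set $X^\circ$ of points with closed orbit and trivial stabilizer has complement of codimension at least two. If $X/\!\!/H$ is smooth at the image of $0$, then $H$ is connected and simply connected.
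\end{lem}
\begin{proof}
The graded ring of invariants is regular at the vertex, so $X/\!\!/H$ is an affine space. The set $X^\circ$ is the full preimage of $X^\circ/H$, and the preimage of a hypersurface is a hypersurface. So the complement of $X^\circ/H$ also has codimension at least two. Thus $X^\circ\to X^\circ/H$ is a principal $H$-bundle between $2$-connected spaces, which forces $\pi_0(H)=\pi_1(H)=0$.
\end{proof}

\section{The moduli stacks $\Bg$, $\Rg$ and the moduli space $\Vg$.}\label{moduli}

\subsection{The universal moduli stack $\Bg$.}
The stack $\B_G$ is smooth over $\Mg$ and admissible, and it is of finite type when $G$ is a torus \cite{FV1}. Its fibre $\Bun^\delta_G(C)$ over a curve $C$ is weakly equivalent, through the underlying topological bundle, to the component $\delta$ of the mapping space $\mathrm{Map}(C,BG)$; see \cite{AB} and \cite[\S1]{TW}. So a family of topological $G$-bundles on $C$ over a closed oriented surface defines a class in $H_2(\B_G)$. We put
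$$J_G:=\ker\big(H_2(\B_G)\to H_2(\Mg)\big),\qquad L(G):=\pi^n\oplus P(G).$$

Let $\varpi:\mathcal C\to\B_G$ be the universal curve, with sections $\sigma_i$, dualizing sheaf $\omega$ and universal bundle $\E$. A homogeneous $W$-invariant polynomial $\phi$ on $\Lambda\otimes\Q$ defines a characteristic class $\phi(\E)$. By Lemma \ref{quad}(ii), an element of $\Hom(L(G),\Q)$ is a tuple $(\chi_1,\dots,\chi_n;q)$, where the $\chi_i$ are invariant linear forms and $q=q_1+q_2$ is the sum of an invariant linear form and an invariant quadratic form. We attach to it the class
\begin{equation}\label{taut}
\sum_{i}\sigma_i^*\chi_i(\E)+\varpi_*\big(q_2(\E)-q_1(\E)\,c_1(\omega)\big)\in H^2(\B_G,\Q).
\end{equation}
Dually, we get a homomorphism
$$\tau:H_2(\B_G)\to L(G)\otimes\Q,$$
which commutes with extension of the structure group.

Twisting one $T$-bundle of type $\xi$ by constant $T$-torsors gives a morphism $\iota:BT\to\B^\xi_{T,g,n}\to\B_G$, and so a map $\iota_*:\Lambda=H_2(BT)\to J_G$.

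\begin{lem}\label{tau}
The classes (\ref{taut}) are rational combinations of Chern classes of line bundles. If $G$ is a torus, $\tau$ takes values in the lattice $L(G)$. For every $G$, we have $\tau\circ\iota_*=w$ in $L(G)\otimes\Q$.
\end{lem}
\begin{proof}
If $\chi$ is a character of $G$, then $\sigma_i^*\chi(\E)$ is a Chern class. For a character $\chi$ of $T$, put $q_\chi:=\chi(\chi+1)/2$. For a representation $V$ of $G$, let $q_V$ be the sum of the $q_\chi$ over its weights. By Grothendieck--Riemann--Roch, the class attached to $(0;q_V)$ is
$$c_1(\det R\varpi_*\E_V)-\dim V\cdot c_1(\det R\varpi_*\oo).$$
The $q_\chi$ generate $\Hom(P(T),\Z)$ by Lemma \ref{quad}(i), which gives the second assertion. Every $W$-invariant sum of characters is a virtual representation, so the $q_V$ span $\Hom(P(G),\Q)$. This gives the first.

The class $\iota_*\lambda$ is represented by a $T$-bundle on $C\times\mathbb P^1$ with first Chern class $\xi\,[\mathrm{pt}\times\mathbb P^1]+\lambda\,[C\times\mathrm{pt}]$. On it, (\ref{taut}) takes the value $\sum\chi_i(\lambda)+b_q(\lambda,\xi)-(2g-2)q_1(\lambda)$, and $2q_1(\lambda)=q(\lambda)-q(-\lambda)$.
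\end{proof}

The next theorem will be proved in Section \ref{proof}.

\begin{teo}\label{homology}
Let $G$ be connected reductive and $\delta\in\pi_1(G)$.
\begin{enumerate}[(i)]
\item $H_1(\B_G)\to H_1(\Mg)$ is an isomorphism, and $H_2(\B_G)\to H_2(\Mg)$ is split surjective.
\item There is an isomorphism $J_G\cong K$ which identifies $\iota_*$ with $w$, and $\tau$ with the natural map $K\to L(G)\otimes\Q$.
\end{enumerate}
\end{teo}

\begin{proof}[Proof of Theorem \ref{B}(i)]
The kernel of $K\to L(G)\otimes\Q$ is torsion. So Chern classes span $\Hom(J_G,\Q)$, by Lemma \ref{tau}. If $n\geq1$, the $G$-bundle induced from $\oo(x_1)$ by $\xi:\Gm\to G$ defines a section of $\B_G\to\Mg$. If $n=0$, then $g\geq2$ and $\Br(\mathcal M_g)$ is finite, as recalled in the introduction. In both cases Lemma \ref{brauer} applies.
\end{proof}

\subsection{The rigidified moduli stack $\Rg$.}
The rigidification of $BT$ by $Z$ is $B(T/Z)$, so $\iota$ induces a map $\Lambda_\ad\to H_2(\R_G)$.

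\begin{prop}\label{pushout}
The group $H_2(\R_G)$ is the push-out of $H_2(\B_G)\xleftarrow{\iota_*}\Lambda\to\Lambda_\ad$.
\end{prop}
\begin{proof}
Let $\X$ be one of $BT$, $\B_T$, $\B_G$, and let $\X'$ be its rigidification by $Z$. Then $\X\to\X'$ is a torsor under $BZ$. So there are compatible fibre sequences $\X\to\X'\to B^2Z$, whose base is simply connected. We claim that in their Serre spectral sequences $d^2$ vanishes on the bottom row and on $E^2_{2,1}=H_2(B^2Z)\otimes H_1(\X)$.

For the bottom row, this holds for $BT$ because $H_1(BT)=0$, and then for the others by naturality. Next, the action of $BZ$ on $\B_T$ extends to $BT$. So the fibre sequence for $\B_T$ maps to one with the same fibre over $B^2T=K(\Lambda,3)$. As $H_2(B^2T)=0$, the differential $E^2_{2,1}\to H_2(\B_T)$ is zero. By Theorem \ref{homology}(i), $H_1(\B_T)\to H_1(\B_G)$ is an isomorphism, so the same holds for $\B_G$. This proves the claim.

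We obtain a commutative diagram with exact rows
$$
\xymatrix{
H_3(B^2Z)\ar[r]\ar@{=}[d]&\Lambda\ar[r]\ar[d]^{\iota_*}&\Lambda_\ad\ar[r]\ar[d]&H_2(B^2Z)\ar[r]\ar@{=}[d]&0\\
H_3(B^2Z)\ar[r]&H_2(\B_G)\ar[r]&H_2(\R_G)\ar[r]&H_2(B^2Z)\ar[r]&0.
}
$$
Its middle square is therefore a push-out.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(ii) and (iii)]
By Proposition \ref{pushout} and Theorem \ref{homology}, the map $H_2(\R_G)\to H_2(\Mg)$ is split surjective with kernel $\overline K$. Let $\Lambda_Z:=\ker(\Lambda\to\Lambda_\ad)$ be the cocharacter lattice of the identity component $Z^\circ$. The map $K\to\overline K$ has kernel $w(\Lambda_Z)$ and finite cokernel.

So an element of $\Hom(\overline K,\Q)$ is an element of $\Hom(K,\Q)$ that vanishes on $w(\Lambda_Z)$. A non-zero multiple of it is the Chern class of a line bundle on $\B_G$, and the vanishing says that $Z^\circ$ acts trivially on this bundle. Then $Z$ acts trivially on a power of the bundle, which therefore descends to $\R_G$. Now (ii) follows from Lemma \ref{brauer} in the same way as (i).

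By the Leray spectral sequence of $\nu$, the kernel of $H^2(\R_G,\Gm)\to H^2(\B_G,\Gm)$ consists of the classes $\chi_*[\nu]$, and $\chi_*[\nu]=0$ when $\chi$ is the weight of a line bundle (cf.\ \cite{FV2}). The first coordinate of $w(\lambda)$ is $\bar\lambda$ if $n\geq1$, and $\kappa(w(\lambda))=(2-2g)\bar\lambda$ if $n=0$. As $\Lambda_Z$ injects into $\pi$, the map $w$ is injective on $\Lambda_Z$. This has two consequences. The weights of line bundles have finite index in $\Hom(Z,\Gm)$, so the classes $\chi_*[\nu]$ are torsion. And $w(\Lambda_Z)$ is torsion-free, so $K_\tors$ injects into $\overline K_\tors$ and $\overline K^{\,\dagger}\to K^\dagger$ is onto. This proves (iii).
\end{proof}

\subsection{The good moduli space $\Vg$.}\label{gms}
In this subsection $g\geq2$. For $n=0$ the semistable locus $\R_G^{ss}$ has a good moduli space; see \cite{FV2}. The general case reduces to this one, by the basic properties in \cite{Alp}. Indeed, let $M'\to\mathcal M_g$ be a finite \'etale cover by a scheme, Galois with group $\Phi$. The base change of the unmarked semistable locus to $M'$ is finite over that locus, so it has a good moduli space $V'\to M'$. Then $\Vg$ is the coarse space of
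\begin{equation}\label{relative}
\mathcal N:=\big[\big(V'\times_{\mathcal M_g}\Mg\big)/\Phi\big].
\end{equation}

A closed point of $\R_G^{ss}$ is a marked curve with a polystable bundle $E$. Its stabilizer $H:=\Aut(C,x_1,\dots,x_n,E)/Z$ is reductive, and it is finite exactly when $E$ is stable. It acts on the space $\Def$ of first order deformations, preserving the exact sequence
\begin{equation}\label{def}
0\to H^1(C,\ad\,E)\to\Def\to H^1\big(C,T_C(-\textstyle\sum x_i)\big)\to0.
\end{equation}
By the slice theorem \cite{AHR}, near this point the map $\R_G^{ss}\to\Vg$ is, \'etale locally on the target, isomorphic to $[\Def/H]\to\Def/\!\!/H$. The point is \emph{regularly stable} if $H=1$.

The next two results are analogues, for a varying curve, of results of Faltings \cite{Fal} and of Biswas and Hoffmann \cite{BH12}. For $\mathrm{GL}_r$ and $g\geq3$ they are in \cite{FP}.

\begin{lem}\label{codim}
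Assume either the hypotheses of Theorem \ref{A}, or that $g=2$, $G=\mathrm{GL}_2$ and the degree is odd. Then the complement of the regularly stable locus has codimension at least two in $\R_G$.
\end{lem}
\begin{proof}
A non-stable bundle has a reduction to a maximal parabolic subgroup $G'$ whose adjoint bundle has degree $a\geq0$. On a fixed curve, such $G'$-bundles form a stack of dimension $(g-1)\dim G'-a$, representable over $\Bun_G(C)$. Its image has codimension at least $(g-1)\dim(G/G')+a$. This is at least two unless $g=2$, $G/G'=\mathbb P^1$ and $a=0$, which we have excluded.

At a stable point, it suffices to show that each $h\in H$ of prime order $\ell$ fixes a subspace of $\Def$ of codimension at least two.

Suppose first that $h$ acts trivially on $C$. Let $\mathfrak m\subset\ad\,E$ be the sum of the eigenbundles of $h$ with eigenvalue different from $1$. It is self-dual, so it has degree zero. Its rank is the dimension of a non-central semisimple conjugacy class, so it is at least two. Hence $h^1(\mathfrak m)\geq2(g-1)\geq2$.

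Suppose now that $h$ acts non-trivially on $C$, with $e$ fixed points and quotient of genus $\gamma$. Its invariants in the last term of (\ref{def}) have dimension $3\gamma-3+e$. By Riemann--Hurwitz, their codimension is
$$n+3(\ell-1)(\gamma-1)+e(3\ell-5)/2.$$
This is at least $3$ for $\ell\geq5$, since $e\geq3$ if $\gamma=0$ and $e\geq1$ if $\gamma=1$. It equals $n+2g-2$ for $\ell=3$, and $n+g+\gamma-2$ for $\ell=2$. So only involutions remain, in three cases. We must find one anti-invariant direction in $H^1(\ad\,E)$ if $(g,e)$ is $(3,8)$ or $(2,2)$, and two if $(g,e)=(2,6)$.

Let $\mathfrak a\subset\operatorname{Lie}G$ be a central line or a simple ideal, and $\mathfrak a_E$ the corresponding summand of $\ad\,E$. By Riemann--Roch and the holomorphic Lefschetz formula, the anti-invariant part of $H^1(\mathfrak a_E)$ has dimension at least
$$\frac{g-1}{2}\dim\mathfrak a+\frac14\sum_{h(x)=x}\operatorname{tr}\big(h\mid\mathfrak a_{E,x}\big).$$
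For a central line every trace is $1$. The bound is then $3$, $1$, $2$ in the three cases, which settles all groups that are not semisimple. If $\mathfrak a$ is simple, $h$ acts on $\mathfrak a_{E,x}$ by an inner automorphism of order at most two, whose trace is at least $-\rk\mathfrak a$ by Cartan's bound. We obtain respectively
$$\dim\mathfrak a-2\rk\mathfrak a\geq1,\qquad\tfrac12(\dim\mathfrak a-\rk\mathfrak a)\geq1,\qquad\tfrac12(\dim\mathfrak a-3\rk\mathfrak a).$$
The last number is at least $2$ outside types $A_1$ and $A_2$. Type $A_1$ is excluded. In type $A_2$ an inner involution has trace $0$, so the bound improves to $4$.
\end{proof}

\begin{prop}\label{smooth}
Under the assumptions of Lemma \ref{codim}, the regularly stable locus of $\R_G$ maps isomorphically onto $\Ug$. In particular Theorem \ref{B}(iv) holds.
\end{prop}
\begin{proof}
By the slice theorem, the regularly stable locus maps isomorphically onto a smooth open subset of $\Vg$. Conversely, take a closed point of $\R_G^{ss}$ lying over $\Ug$. By Lemma \ref{codim}, the hypothesis of Lemma \ref{linear} holds for $\Def$ near the origin, and hence everywhere by scaling. So $H$ is connected and simply connected. In particular it is semisimple and acts trivially on $C$.

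The bundle $\ad\,E$ is polystable of degree zero \cite{Ram}, so $H^0(\ad\,E)\otimes\oo_C$ is a direct summand of it. Therefore $\Def$ contains $H^0(\ad\,E)\otimes H^1(\oo_C)$, and with it a copy of the adjoint representation of $H$. A regular semisimple element of this copy has closed orbit, and its stabilizer is a maximal torus of $H$. Taking it close to the origin, we find a closed point over $\Ug$ whose stabilizer is this torus. By the first paragraph the torus is simply connected, hence trivial. So $H=1$.

The last assertion follows from Lemma \ref{codim} and purity.
\end{proof}

\section{The second homology of the universal moduli stack $\Bg$.}\label{proof}

We now prove Theorem \ref{homology}. We reduce first to groups with torsion-free fundamental group, and then to tori. For these groups we prove a more precise statement, which we formulate first.

Let $G=T$ be a torus and $\Gamma:=\Gamma_g^n$. Then $\B_T$ is a $T$-gerbe over a torsor under an abelian scheme over $\Mg\simeq B\Gamma$. Topologically it is a fibration over $B\Gamma$. Its fibre $F$ is the product of $BT$ and a real torus with first homology $\HH\otimes\Lambda$. Since $\HH_\Gamma=0$ (Lemma \ref{twisted}), the Serre spectral sequence shows that $H_1(\B_T)\cong H_1(\Mg)$ and that $H_2(\B_T)\to H_2(\Mg)$ is onto. If $J^0\subset J_T$ is the image of $H_2(F)$, it also gives an exact sequence
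\begin{equation}\label{serre}
H_3(\Gamma)\xrightarrow{d^2}H_1(\Gamma,\HH)\otimes\Lambda\to J_T/J^0\to0.
\end{equation}
Here $d^2=0$ if $n\geq1$ or $\xi=0$, because there is then a section. For $g=1$ we get, using Lemma \ref{twisted}, a homomorphism
$$\varepsilon:J_T\to H_1(\Gamma_1^n,\HH)\otimes\Lambda\to H_1(\Gamma_1^1,\HH)\otimes\Lambda=\Lambda/2\Lambda.$$

Now let $G$ be any group with $\pi$ torsion-free, that is, with simply connected derived subgroup. Then $\pi$ is the cocharacter lattice of the abelianization $G^\ab$, and $L(G)$ is a lattice by Lemma \ref{quad}. For $g=1$ we define $\varepsilon:J_G\to J_{G^\ab}\to\pi/2\pi$. It is natural in $G$ and vanishes on $\iota_*\Lambda$. Put $\theta:=(\tau,\varepsilon)$ if $g=1$, and $\theta:=\tau$ otherwise. The precise statement is
\begin{equation}\tag{$*$}\label{star}
\text{Theorem \ref{homology}(i) holds for $G$, and $\theta$ maps $J_G$ isomorphically onto $K(G)$.}
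\end{equation}
By Lemma \ref{tau}, it implies Theorem \ref{homology} for $G$.

\subsection{Reduction steps.}

\begin{prop}\label{descent}
If (\ref{star}) holds whenever $\pi_1(G)$ is torsion-free, then Theorem \ref{homology} holds for all $G$.
\end{prop}
\begin{proof}
Let $G^{sc}$ be the universal cover of the derived subgroup. Embed the finite kernel of $G^{sc}\times Z^\circ\to G$ in a torus $S$ and push out. We get a central extension
$$1\to S\to\wt G\to G\to1$$
in which $\wt G$ has derived subgroup $G^{sc}$, and $0\to\pi_1(S)\to\pi_1(\wt G)\to\pi_1(G)\to0$ is exact. Lift $\xi$ to a cocharacter of $\wt G$, with class $\wt\delta$.

Since $H^2(C,S)=0$, every $G$-bundle on a curve lifts to $\wt G$, and twisting by an $S$-bundle makes the type of the lift equal to $\wt\delta$. So $\B_{\wt G}\to\B_G$ is surjective. It is smooth, because $\operatorname{Lie}G$ is a direct summand of $\operatorname{Lie}\wt G$. The $i$-th term of its \v Cech nerve is $\B_{G_i}$, where
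$$G_i:=\wt G\times_G\dots\times_G\wt G\cong\wt G\times S^i$$
and the type is $(\wt\delta,0,\dots,0)$. Each $\pi_1(G_i)$ is torsion-free.

By (\ref{star}), the rows $j=0,1$ of the spectral sequence $H_j(\B_{G_i})\Rightarrow H_{i+j}(\B_G)$ come from the constant simplicial groups $H_j(\Mg)$. Thus $E^2_{i,j}=0$ for $i>0$ and $j\leq1$. We conclude that $H_1(\B_G)\cong H_1(\Mg)$ and
$$H_2(\B_G)=\operatorname{coker}\big(\partial:H_2(\B_{G_1})\to H_2(\B_{\wt G})\big),$$
where $\partial$ is the difference of the two projections. A splitting of $H_2(\B_{\wt G})\to H_2(\Mg)$ induces one for $G$, so (i) holds.

The group $H_2(\B_{G_1})$ is generated by $J_{G_1}$ and the diagonal image of $H_2(\B_{\wt G})$, and $\partial$ kills the latter. By the naturality of $\theta$ and Lemma \ref{coeq},
$$J_G=J_{\wt G}/\partial J_{G_1}\cong K(\wt G)/\partial K(G_1)=K(G).$$
The maps $\iota_*$ and $\tau$ have the required form for $\wt G$. Since $\wt G\to G$ is surjective on cocharacters and on the groups $J$, they have it for $G$ too.
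\end{proof}

\begin{prop}\label{toab}
If (\ref{star}) holds for tori, then it holds whenever $\pi_1(G)$ is torsion-free.
\end{prop}
\begin{proof}
A splitting of $\Lambda\to\pi$ defines a homomorphism $j:G^\ab\to T\subset G$, and so a section of the smooth morphism $\B_G\to\B_{G^\ab}$. We check the hypotheses of Lemma \ref{fibres}, with $t=\tau$ and $A=N$.

A fibre $F_y$ is a fibre of $\Bun_G^\delta(C)\to\Bun^\delta_{G^\ab}(C)$ for some curve $C$. This map is equivariant for twisting by $\Bun^0_{Z^\circ}(C)$. As $Z^\circ\to G^\ab$ is an isogeny, the orbit map $\Bun^0_{Z^\circ}(C)\to\Bun^\delta_{G^\ab}(C)$ of $y$ is smooth and surjective, and after this base change our map is a product. Hence $F_y$ is the homotopy fibre of $\mathrm{Map}(C,BG)\to\mathrm{Map}(C,BG^\ab)$. That is the space of sections of a fibration over $C$ with $3$-connected fibre $BG^{sc}$. By obstruction theory, $F_y$ is connected and simply connected, and
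$$H_2(F_y)=\pi_2(F_y)=H^2\big(C,\pi_4(BG^{sc})\big)=\pi_4(BG^{sc}).$$
An element $\gamma$ of this group is represented by the bundle on $C\times S^2$ obtained by modifying a constant family by $\gamma$ on a $4$-ball. The modification does not affect characteristic classes of degree two. So (\ref{taut}) takes on it the value $\langle q_2,\gamma\rangle$.

The group $\pi_4(BG^{sc})$ is free, with one generator for each simple factor. This generator is the image of a generator of $\pi_4(B\mathrm{SL}_2)$ under the homomorphism attached to a long root $\alpha$ \cite{BS}. For $\mathrm{SL}_2$, the invariant quadratic form with value $1$ on the coroot is $-c_2$. So the value above is $\pm q_2(\alpha^\vee)=\pm q(\alpha^\vee)$, and $\tau$ sends the generator to $\pm p(\alpha^\vee)$. By Lemma \ref{quad}(iii), $\tau$ maps $H_2(F_y)$ isomorphically onto $N$.

Lemma \ref{fibres} now gives $H_1(\B_G)\cong H_1(\B_{G^\ab})$ and $H_2(\B_G)=j_*H_2(\B_{G^\ab})\oplus I$, where $\theta$ maps $I$ isomorphically onto $N$. On the other side, $P(G)=j_*P(G^\ab)\oplus N$ by Lemma \ref{quad}(iii). It follows that $K(G)=j_*K(G^\ab)\oplus N$. For $g=1$ this uses $\kappa(N)=0$. For $g=0$ it uses that $w$ maps coroots into $N$, and that $w$ modulo $N$ does not depend on the lift $\xi$. Since $\theta$ commutes with $j_*$, we are done.
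\end{proof}

\subsection{The case of a torus.}
The following proposition completes the proof of Theorem \ref{homology}.

\begin{prop}\label{torus}
Statement (\ref{star}) holds for every torus $T$ and every $\xi\in\Lambda$.
\end{prop}
\begin{proof}
It is enough to prove the assertion about $\theta$. The splitting in (i) then comes from the section if $n\geq1$, and from the retraction $\tau:H_2(\B_T)\to L(T)\cong J_T$ if $n=0$. If $g=0$, then $\B_T=\mathcal M_{0,n}\times BT$, so $J_T=\iota_*\Lambda$, and $\tau\iota_*=w$ is injective. Assume from now on that $g\geq1$.

We write $J_n$ for $J_T$ to record the number of markings. The maps $J_{n+1}\to J_n$ that forget a marking are onto, by (\ref{serre}) and Lemma \ref{twisted}(iii). Let $\rho:=\rk\Lambda$ and $\rho':=\rho(\rho+1)/2$. We identify $\ker\kappa\subset P(T)$ with $\Sym^2\Lambda$ by means of $b$.

\emph{Two families of cycles.} Let $t_1,t_2$ be the standard basis of $H^1(S^1\times S^1,\Z)$. Let $u,v\in H^1(C,\Z)$ be such that $uv$ is the class $[\mathrm{pt}]$ of a point. A topological $T$-bundle on $C\times S^1\times S^1$ is given by its first Chern class, with coefficients in $\Lambda$.
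\begin{itemize}
\item Let $A(\lambda,\mu)\in J^0$ be the class of the family with constant markings and Chern class $\xi[\mathrm{pt}]+\lambda\,ut_1+\mu\,vt_2$. By (\ref{taut}), $\tau A(\lambda,\mu)=\pm(0;b(\lambda,\mu))$.
\item Let $B_i(\lambda)$ be the class of the family with Chern class $\xi[\mathrm{pt}]+\lambda\,ut_1$ in which, along the second circle, $x_i$ runs through a loop on which $u$ is $1$. The other markings stay fixed, away from the loop. The map to $\Mg$ factors through a circle, so $B_i(\lambda)\in J_n$. By (\ref{taut}), $\tau B_i(\lambda)$ is $\pm\lambda$ in the $i$-th coordinate and zero elsewhere. If $x_i$ is forgotten, the family factors through a circle and its class dies.
\end{itemize}

There is a $\Gamma$-equivariant exact sequence $0\to\Lambda\to H_2(F)\to\bigwedge^2(\HH\otimes\Lambda)\to0$. By Lemma \ref{twisted}(i), the coinvariants of its last term are generated by the elements $(u\otimes\lambda)\wedge(v\otimes\mu)$, which are bilinear and symmetric in $\lambda,\mu$. So $J^0$ is generated by $\iota_*\Lambda$ and the $A(\lambda,\mu)$, it needs at most $\rho+\rho'$ generators, and
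\begin{equation}\label{J0}
\tau(J^0)=w(\Lambda)+\Sym^2\Lambda.
\end{equation}

\emph{Injectivity for $g\geq2$.} Let $n\geq1$. By (\ref{serre}) and Lemma \ref{twisted}, the group $J_n$ is generated by $\rho+\rho'+n\rho=\rk L(T)$ elements. Its image contains $\Lambda^n$ and (\ref{J0}). The last component of $w(\lambda)$ maps under $\kappa$ to $(2-2g)\lambda$, so this image has finite index in $L(T)$. Hence $\tau$ is injective on $J_n$.

Let $z\in J_0$ with $\tau(z)=0$, and lift it to $z'\in J_1$. Adding some $B_1(\lambda)$ to $z'$, we may assume $\tau(z')=0$. Then $z'=0$, and so $z=0$.

\emph{Surjectivity for $g\geq2$.} Take first $n=0$ and $\xi=0$. By (\ref{serre}) and Lemma \ref{twisted}(ii), $J^0$ has index $(2g-2)^\rho$ in $J_0$. By (\ref{J0}), $\tau(J^0)$ has the same index in $P(T)$. As $\tau$ is injective, it is onto. Lifting to $J_n$ and using the $B_i(\lambda)$, we get surjectivity for $\xi=0$ and all $n$.

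For $n\geq1$, twisting by the $T$-bundle induced from $\oo(x_1)$ by $\xi$ is an isomorphism $\B^0_{T,g,n}\cong\B^\xi_{T,g,n}$ over $\Mg$. It adds $\xi[\sigma_1]$ to the universal Chern class. Classes pulled back from $\Mg$ vanish on $J_n$. So, by (\ref{taut}), it changes $\tau|_{J_n}$ by the automorphism
$$(\lambda_1,\dots,\lambda_n;x)\mapsto(\lambda_1,\dots,\lambda_n;x+b(\lambda_1,\xi))$$
of $L(T)$. This gives surjectivity for all $\xi$ when $n\geq1$. The case $n=0$ follows by forgetting the marking.

\emph{The case $g=1$.} Here $n\geq1$ and $\omega$ is pulled back from $\mathcal M_{1,n}$. For linear $q$, the class attached to $(0;q)$ therefore comes from $\mathcal M_{1,n}$. So $\tau(J_n)\subset\Lambda^n\oplus\Sym^2\Lambda$. By (\ref{serre}) and Lemma \ref{twisted}(iii), $\varepsilon$ is onto, and its kernel is generated by $\rho+\rho'+(n-1)\rho$ elements. This number is the rank of $\Lambda^n\oplus\Sym^2\Lambda$. The kernel contains $J^0$ and the $B_i(\lambda)$ for $i\geq2$, whose images under $\tau$ generate $\Lambda^n\oplus\Sym^2\Lambda$. So $\tau$ maps $\ker\varepsilon$ isomorphically onto this lattice, and $(\tau,\varepsilon)$ is an isomorphism onto $K(T)$.
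\end{proof}

\section{Some results on $\Mg$ and $P(G)$.}\label{aux}

Lemmas \ref{twisted}, \ref{quad} and \ref{coeq}, which were used above, do not depend on the previous sections.

\subsection{The groups $H_1(\Gamma_g^n,\HH)$ and $\Br(\Mg)$.}

\begin{lem}\label{twisted}
Let $g\geq1$.
\begin{enumerate}[(i)]
\item The $\Gamma_g^n$-coinvariants of $\HH$ vanish, and the intersection form identifies those of $\HH\otimes\HH$ with $\Z$.
\item If $g\geq2$, then $H_1(\Gamma_g^0,\HH)\cong\Z/(2g-2)$ and $H_1(\Gamma_g^1,\HH)\cong\Z$. Moreover $H_1(\Gamma_1^1,\HH)\cong\Z/2$.
\item The map $H_1(\Gamma_g^{n+1},\HH)\to H_1(\Gamma_g^n,\HH)$ is onto, with cyclic kernel.
\end{enumerate}
\end{lem}
\begin{proof}
(i). The group acts through the whole of $\mathrm{Sp}_{2g}(\Z)$. The transvection along a primitive vector $x$ shows that $x$ is zero in the coinvariants, and so is $x\otimes y$ for $y$ orthogonal to $x$. In a symplectic basis only the $u_i\otimes v_i$ and the $-v_i\otimes u_i$ remain, and they lie in one orbit.

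(ii). The case $g\geq2$ is due to Morita \cite[Corollary 5.4]{Mor}. For $g=1$ we use $\Gamma_1^1=\mathrm{SL}_2(\Z)=\Z/4*_{\Z/2}\Z/6$. These cyclic groups have no invariants in $\HH$, so their odd homology with coefficients in $\HH$ vanishes. By Mayer--Vietoris, $H_1(\Gamma^1_1,\HH)$ is the kernel of the surjection $\HH_{\Z/2}=(\Z/2)^2\to\HH_{\Z/4}\oplus\HH_{\Z/6}=\Z/2$.

(iii). Put $C^\circ:=C\setminus\{x_1,\dots,x_n\}$. The Birman sequence $1\to\pi_1(C^\circ)\to\Gamma_g^{n+1}\to\Gamma_g^n\to1$ gives an exact sequence
$$\big(H_1(C^\circ)\otimes\HH\big)_{\Gamma_g^n}\to H_1(\Gamma_g^{n+1},\HH)\to H_1(\Gamma_g^n,\HH)\to0.$$
The kernel of $H_1(C^\circ)\to\HH$ is a trivial module, so the first term is $\Z$ by (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(v)]
Let $\Cg\to\Mg$ be the universal curve. We show that both maps
$$\Br(\Mg)\to\Br(\Cg)\to\Br(\mathcal M_{g,n+1})$$
are isomorphisms.

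Since $\HH$ has no coinvariants, $H_2(\Cg)\to H_2(\Mg)$ is onto. Let $J'$ be its kernel. The map $\Cg\to\B^1_{\Gm,g,n}$, $y\mapsto\oo(y)$, is an isomorphism on $H_0$ and $H_1$ of the fibres over $\Mg$. Comparing the Serre spectral sequences, we get $J'/\Z[C]\cong J_{\Gm}/J^0$, where $[C]$ is the class of a fibre. By (\ref{taut}), $\kappa$ takes the value $2-2g$ on the last component of $\tau[C]$. By (\ref{J0}), all its values on $\tau(J^0)$ are multiples of $2g-2$. So $[C]$ is primitive in $J^0\cong\Z^2$. Hence $J'\to J_{\Gm}$ is injective with cokernel $\Z$, and $J'$ is a direct summand of $H_2(\B^1_{\Gm,g,n})$. It follows that $J'$ is a free direct summand of $H_2(\Cg)$, and that Chern classes span $\Hom(J',\Q)$. By Lemma \ref{brauer}, the first map is an isomorphism.

For $n=0$ the second map is the identity. For $n\geq1$ it is the restriction to the complement of the $n$ disjoint sections, so it is injective. By the Gysin sequence, it is surjective provided that, for all $k$, the map
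$$H^1(\Mg,\Z/k)^n\to H^3(\Cg,\Z/k),\qquad(a_j)\mapsto\sum_ja_j\cup[\sigma_j]$$
is injective. Fix $i$ and a non-separating simple closed curve $c$ on $C$ that avoids the markings. As $g\geq2$, there are two loops that meet once transversally and are disjoint from $c$, such that the first passes through $x_i$ and through no other marking, and the second passes through no marking. Define a map $(S^1)^3\to\Cg$ as follows. Along the first circle, the monodromy is the Dehn twist $T_c$, supported near $c$. Along the second, $x_i$ runs through the first loop. Along the third, the point of the universal curve runs through the second loop. The class $\sum a_j\cup[\sigma_j]$ takes the value $\pm a_i(T_c)$ on this torus. The twists $T_c$ generate $\Gamma_g^n$, so the map is injective.
\end{proof}

\subsection{Strict quadratic maps.}

\begin{lem}\label{quad}
Choose a long root $\alpha_i$ in each of the $s$ simple factors of $G$.
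\begin{enumerate}[(i)]
\item For a torus, $0\to\Sym^2\Lambda\xrightarrow{b}P(T)\xrightarrow{\kappa}\Lambda\to0$ is exact, and the maps $\chi(\chi+1)/2$, for $\chi$ a character, generate $\Hom(P(T),\Z)$. In general $P(G)$ is a quotient of $P(T)$.
\item Strict quadratic maps are $W$-invariant. Those with values in $\Q$ are exactly the $W$-invariant polynomials of degree at most two without constant term.
\item The group $N$ is free with basis $p(\alpha_1^\vee),\dots,p(\alpha_s^\vee)$, and $P(G)/N$ is the universal target of a quadratic map on $\pi$. In particular $P(G)/N=P(G^\ab)$ if $\pi$ is torsion-free.
\end{enumerate}
\end{lem}
\begin{proof}
(i). In coordinates, every quadratic map on $\Lambda$ can be written uniquely as $\sum x_ia_i+\sum\binom{x_i}2c_{ii}+\sum_{i<j}x_ix_jc_{ij}$, and the coefficients are arbitrary. All the assertions follow from this.

(ii). If $q$ is strict, then $b_q(\alpha^\vee,\alpha^\vee)=2q(\alpha^\vee)$, so $q(k\alpha^\vee)=k^2q(\alpha^\vee)$ for all $k\in\Z$. With $k=\langle\alpha,\lambda\rangle$ we find
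$$q(\lambda-k\alpha^\vee)=q(\lambda)-k\,b_q(\alpha^\vee,\lambda)+k^2q(\alpha^\vee)=q(\lambda).$$
Conversely, an invariant rational linear form kills the coroots, so it is strict. For an invariant rational quadratic form, $\alpha^\vee$ is orthogonal to $2\lambda-\langle\alpha,\lambda\rangle\alpha^\vee$, and this is strictness.

(iii). The long roots of a factor are conjugate, so $p$ is constant on their coroots. For a short root $\beta$ there is a long root $\alpha$ with $\langle\beta,\alpha^\vee\rangle=1$, and then $p(\beta^\vee)=b(\beta^\vee,\alpha^\vee)=\langle\alpha,\beta^\vee\rangle p(\alpha^\vee)$. So the $p(\alpha_i^\vee)$ generate $N$. They are independent, because the strict forms $Q_1,\dots,Q_s$ are dual to them. Finally, a strict map that kills the coroots is invariant under translation by coroots. Conversely, every quadratic map on $\pi$ pulls back to such a map.
\end{proof}

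\begin{lem}\label{coeq}
In the notation of the proof of Proposition \ref{descent}, the sequence $K(G_1)\xrightarrow{\partial}K(\wt G)\to K(G)\to0$ is exact.
\end{lem}
\begin{proof}
Let $\wt\Lambda$ be the cocharacter lattice of $\wt G$. That of $G_1$ is $\wt\Lambda\times_\Lambda\wt\Lambda$. So a strict map on $\wt\Lambda$ has equal pull-backs exactly when it factors through $\Lambda$, and the induced map on $\Lambda$ is then strict. This proves exactness for $P(-)$. Exactness for $\pi_1(-)$, and hence for $\pi_1(-)/2$, is clear. This settles $g\geq2$.

For $g=1$, apply the snake lemma to $\partial$ and the sequences $0\to\ker\kappa\to P\to\pi_1\to0$. The kernel of $\partial$ on $\pi_1(G_1)$ is the diagonal copy of $\pi_1(\wt G)$, which lifts to the diagonal copy of $P(\wt G)$. So the connecting map is zero, and we get exactness for $\ker\kappa$.

For $g=0$, the map $w$ sends coroots into $N$, so the first coordinate gives an exact sequence $0\to N\to K\to\pi_1\to0$. The group $N$ is the same for $G_1$, $\wt G$ and $G$, by Lemma \ref{quad}(iii). So the claim follows from the one for $\pi_1$.
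\end{proof}

\subsection{Vector bundles and semisimple groups.}

\begin{proof}[Proof of Corollary \ref{C}]
Here $\Lambda=\Z^r$ and $\pi=\Z$. So $K$ is free, apart from the summand $\Z/2$ when $g=1$. The map $\Lambda\to\Lambda_\ad$ is onto, with kernel generated by $z=(1,\dots,1)$. Hence $\overline K=K/\Z w(z)$.

Put $t:=\sum x_i$. The map $\sum x_i(x_i+1)/2$ takes the value $1$ on coroots. By Lemma \ref{quad}, $\Hom(P(G),\Z)$ is generated by this map, $t(t+1)/2$ and $t$. Their values on the last component of $w(z)$ are
$$d+r(1-g),\qquad r(d+1-g),\qquad r(2-2g).$$
The other $n$ components of $w(z)$ are equal to $r$. So for $g\geq1$, the element $w(z)$ is $m$ times a primitive element of the free part of $K$. The same is true for $g=0$. This is clear if $r=1$. If $r\geq2$, then $K$ has basis $w(e_1),p(\alpha_1^\vee)$, where $e_1=(1,0,\dots,0)$, and $w(z)=r\,w(e_1)+(d-r\xi_1)p(\alpha_1^\vee)$. Theorem \ref{B} and Proposition \ref{smooth} now give every assertion, except the one on $U^d_{2,2,n}$ for even $d$.

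In that case, consider the determinant map from the stack $\mathcal N$ of (\ref{relative}) to $\mathcal V^d_{1,2,n}$. It is representable and proper. It is flat, as the relative good moduli space of a flat stack \cite{Alp}, and its fibres are isomorphic to $\mathbb P^3$ by \cite{NR}. So it is a Severi--Brauer fibration, and $\mathcal N$ is a smooth Deligne--Mumford stack. By Lemma \ref{codim} for $\Gm$, its stabilizers are trivial outside codimension two. By Lemma \ref{linear}, the locus where they are trivial is $U^d_{2,2,n}$. Thus $\Br(U^d_{2,2,n})=\Br(\mathcal N)$.

Since $d$ is even, the case $r=1$ gives $\Br(\mathcal V^d_{1,2,n})=\Br(\mathcal M_{2,n})=\Z/2$. This group surjects onto $\Br(\mathcal N)$, by the Leray sequence of a Severi--Brauer fibration \cite[p.~193]{Gab}. It also injects. Indeed, by Theorem \ref{B}(i) it injects into the Brauer group of $\mathcal Vec^d_{2,2,n}$, hence into that of the semistable locus, and the semistable locus maps to $\mathcal M_{2,n}$ through $\mathcal N$.
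\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
The group $P(G)^\dagger$ is the group of strict maps $\Lambda\to\Q/\Z$ modulo the rational ones, and the rational ones are the $\Q$-linear combinations of the $Q_i$. By Lemma \ref{quad}(iii), every class has a representative that vanishes on $N$, that is, a quadratic map on $\pi$. This representative is unique up to integral combinations of the $Q_i$. So $P(G)^\dagger=D(G)$, and the formula follows from Theorem \ref{B}.

The quadratic maps $\Z/k\to\Q/\Z$ are the maps $x\mapsto xa+\binom x2c$ with $kc=0$ and $ka+\binom k2c=0$. They form the group $(\Z/k)^2$ for odd $k$, and $\Z/2k\oplus\Z/(k/2)$ for even $k$. When $\pi$ is cyclic, the value of $Q_1$ on a generator is as follows.
$$
\begin{array}{c|cccccc}
G&\mathrm{PGL}_r&\mathrm{SO}_{2l+1}&\mathrm{PSp}_{2l}&\mathrm{PSO}_{2l},\ l\text{ odd}&E_6&E_7\\ \hline
k&r&2&2&4&3&2\\
Q_1&(r-1)/2r&1/2&l/4&l/8&2/3&3/4
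\end{array}
$$
In each case, either the group of quadratic maps is cyclic, or $Q_1$ has maximal order in it. This determines the quotient.

For $\mathrm{PSO}_{2l}$ with $l$ even, $\pi=(\Z/2)^2$ is generated by the half-spin coweights $x,y$. The values $(q(x),q(y),b_q(x,y))$ identify the quadratic maps with $(\frac14\Z/\Z)^2\oplus\frac12\Z/\Z$, and $Q_1$ corresponds to $(l/8,\,l/8,\,(l-2)/4)$. This gives the last two entries.
\end{proof}

\begin{thebibliography}{BBGN07}

\bibitem[AB83]{AB} M.~F. Atiyah and R. Bott. The Yang--Mills equations over Riemann surfaces. {\em Philos. Trans. Roy. Soc. London Ser. A}, 308:523--615, 1983.

\bibitem[AHR20]{AHR} J. Alper, J. Hall, and D. Rydh. A Luna \'etale slice theorem for algebraic stacks. {\em Ann. of Math. (2)}, 191:675--738, 2020.

\bibitem[Alp13]{Alp} J. Alper. Good moduli spaces for Artin stacks. {\em Ann. Inst. Fourier}, 63:2349--2402, 2013.

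\bibitem[BBGN07]{BBGN} V. Balaji, I. Biswas, O. Gabber, and D.~S. Nagaraj. Brauer obstruction for a universal vector bundle. {\em C. R. Math. Acad. Sci. Paris}, 345:265--268, 2007.

\bibitem[BH10]{BH10} I. Biswas and N. Hoffmann. The line bundles on moduli stacks of principal bundles on a curve. {\em Doc. Math.}, 15:35--72, 2010.

\bibitem[BH12]{BH12} I. Biswas and N. Hoffmann. A Torelli theorem for moduli spaces of principal bundles over a curve. {\em Ann. Inst. Fourier}, 62:87--106, 2012.

\bibitem[BHo13]{BHo} I. Biswas and Y.~I. Holla. Brauer group of moduli of principal bundles over a curve. {\em J. Reine Angew. Math.}, 677:225--249, 2013.

\bibitem[BS58]{BS} R. Bott and H. Samelson. Applications of the theory of Morse to symmetric spaces. {\em Amer. J. Math.}, 80:964--1029, 1958.

\bibitem[DL25]{DL} A. Di Lorenzo. Cohomological invariants of $\mathcal M_{3,n}$ via level structures. arXiv:2509.09661.

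\bibitem[DP21]{DP1} A. Di Lorenzo and R. Pirisi. Brauer groups of moduli of hyperelliptic curves via cohomological invariants. {\em Forum Math. Sigma}, 9, 2021.

\bibitem[DP25]{DP2} A. Di Lorenzo and R. Pirisi. The Brauer groups of moduli of genus three curves, abelian threefolds and plane curves. {\em Compos. Math.}, 161:1664--1697, 2025.

\bibitem[ERW12]{ERW} J. Ebert and O. Randal-Williams. Stable cohomology of the universal Picard varieties and the extended mapping class group. {\em Doc. Math.}, 17:417--450, 2012.

\bibitem[Fal93]{Fal} G. Faltings. Stable $G$-bundles and projective connections. {\em J. Algebraic Geom.}, 2:507--568, 1993.

\bibitem[FP21]{FP} R. Fringuelli and R. Pirisi. The Brauer group of the universal moduli space of vector bundles over smooth curves. {\em Int. Math. Res. Not.}, 2021(18):13609--13644. arXiv:1805.05369.

\bibitem[FV20]{FV1} R. Fringuelli and F. Viviani. The Picard group of the universal moduli stack of principal bundles on pointed smooth curves. arXiv:2002.07494.

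\bibitem[FV23]{FV2} R. Fringuelli and F. Viviani. The Picard group of the universal moduli stack of principal bundles on pointed smooth curves II. {\em Ann. Sc. Norm. Super. Pisa Cl. Sci.}, 24:367--447, 2023.

\bibitem[Gab81]{Gab} O. Gabber. Some theorems on Azumaya algebras. In {\em The Brauer group}, Lecture Notes in Math. 844, pages 129--209. Springer, 1981.

\bibitem[GL18]{GL} D. Gaitsgory and S. Lysenko. Parameters and duality for the metaplectic geometric Langlands theory. {\em Selecta Math.}, 24:227--301, 2018. arXiv:1608.00284.

\bibitem[Ma26]{Ma} Q. Ma. Torsors under the universal Jacobian over $\mathcal M_g$. arXiv:2607.17206.

\bibitem[Mor89]{Mor} S. Morita. Families of Jacobian manifolds and characteristic classes of surface bundles.~I. {\em Ann. Inst. Fourier}, 39:777--810, 1989.

\bibitem[MV14]{MV} M. Melo and F. Viviani. The Picard group of the compactified universal Jacobian. {\em Doc. Math.}, 19:457--507, 2014.

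\bibitem[Noo12]{Noo} B. Noohi. Homotopy types of topological stacks. {\em Adv. Math.}, 230:2014--2047, 2012.

\bibitem[NR69]{NR} M.~S. Narasimhan and S. Ramanan. Moduli of vector bundles on a compact Riemann surface. {\em Ann. of Math. (2)}, 89:14--51, 1969.

\bibitem[Ram75]{Ram} A. Ramanathan. Stable principal bundles on a compact Riemann surface. {\em Math. Ann.}, 213:129--152, 1975.

\bibitem[Sak12]{Sak} T. Sakasai. Lagrangian mapping class groups from a group homological point of view. {\em Algebr. Geom. Topol.}, 12:267--291, 2012.

\bibitem[Sun17]{Sun} S. Sun. Generic base change, Artin's comparison theorem, and the decomposition theorem for complex Artin stacks. {\em J. Algebraic Geom.}, 26:513--555, 2017.

\bibitem[TW09]{TW} C. Teleman and C.~T. Woodward. The index formula for the moduli of $G$-bundles on a curve. {\em Ann. of Math. (2)}, 170:495--527, 2009.

\end{thebibliography}
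\end{document}
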